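# Optimal Classical Simulation and Asymptotic Cost of Quantum Memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The robustness $\mathcal R$ of a quantum memory determines its exact synthesis cost and the overhead $(1+2\mathcal R)^2$ of simulating it by unbiased quasiprobability sampling. We allow arbitrary adaptive strategies and estimators. Below an explicit error threshold, none of them improves on $(1+2\mathcal R)^2$, up to a small additive term. For many copies at fixed error, a different quantity takes over: every memory has a simulation exponent that does not depend on the tolerated error. For the qubit dephasing memory we evaluate this exponent in terms of elliptic integrals, and prove that it also gives the asymptotic synthesis rate. It can be smaller than the exponent of the robustness by an arbitrarily large factor. The same formula gives the entanglement cost of a dephased Bell pair under non-entangling operations.

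---

A memory is useful for quantum information processing to the extent that no measure-and-prepare device can replace it [1]. Yuan et al. [2] quantified this through the robustness of quantum memories. They showed that it fixes both the number of ideal qubits needed to synthesise a memory and the overhead of simulating it classically. Their overhead, like the optimal overhead of wire cutting [3], is a minimum over exact linear decompositions. It does not bound simulators that adapt, accept bias, or process their data nonlinearly, and such simulators can do much better on structured circuits [4]. For an ideal memory of dimension $d$, the information-theoretic lower bounds of Refs. [5, 6] are of order $d$, whereas the overhead is of order $d^2$.

Many-copy rates are also only partly known. The generalised robustness of channels obeys an asymptotic equipartition property [7], but it is the standard robustness that governs synthesis and simulation, and the two can have different rates [8]. For states, the corresponding cost has a regularised formula and a strong converse [9], and tempered negativities bound it and evaluate it for special families [8, 10, 11]. To our knowledge, its value has not been found even for a dephased qubit.

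Here we prove converse bounds for adaptive simulators of any memory, identify the many-copy exponent, and solve both simulation and synthesis for qubit dephasing.

**Framework.** A memory is a channel $\mathcal N:A\to B$ between finite-dimensional systems, with $d=\dim A$. Classical memories are the entanglement-breaking (EB) channels. Logarithms are natural unless a base is shown. The robustness is

$$\mathcal R(\mathcal N)=\min\{s\ge0:\ \mathcal N=(1+s)\mathcal M_+-s\mathcal M_-,\ \mathcal M_\pm\in\mathrm{EB}\}.$$

Let $\mathcal R^\varepsilon(\mathcal N)$ be its minimum over channels $\mathcal N'$ with $\|\mathcal N'-\mathcal N\|_\diamond\le\varepsilon$. Ref. [2] proves that $\mathcal R(\mathrm{id}_d)=d-1$. It also proves that synthesis to error $\varepsilon<1$ by EB-preserving superchannels takes exactly $\lceil\log_2(1+\lceil\mathcal R^\varepsilon\rceil)\rceil$ ideal qubit memories.

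To define simulation, we place the memory inside a larger device. A *test* $\mathcal G$ consists of a state $\rho_{RA}$ and an observable $O_{RB}$ with $\|O\|\le1$. Its value on a map $\mathcal L$ is

$$\mathcal G(\mathcal L)=\mathrm{Tr}[O(\mathrm{id}_R\otimes\mathcal L)(\rho)].$$

The simulator knows $\mathcal N$, but it does not know the test and cannot access $R$. In each run it measures the part $A$ of a fresh copy of $\rho$, records the outcome, and prepares a state on $B$. The test then measures $\{(I\pm O)/2\}$ and announces the result $\pm1$. Every choice may depend on all earlier records, and the final estimate is any function of the records.

Let $T(\mathcal N,\varepsilon,\delta)$ be the least number of runs with which $\mathcal G(\mathcal N)$ can be estimated to within $\varepsilon$, with failure probability at most $\delta$, for every test. Throughout, $0<\varepsilon<1$ and $0<\delta<1/2$. We also consider *batch* simulators, which may measure the inputs of any number of runs jointly and prepare their outputs jointly.

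Let $\mathsf C$ be the cone of completely positive EB maps. For Hermiticity-preserving $\mathcal L$, define

$$\gamma(\mathcal L)=\min\{\|\mathcal A+\mathcal B\|_\diamond:\ \mathcal L=\mathcal A-\mathcal B,\ \mathcal A,\mathcal B\in\mathsf C\},\qquad \gamma^\varepsilon(\mathcal N)=\min_{\|\mathcal L-\mathcal N\|_\diamond\le\varepsilon}\gamma(\mathcal L).$$

On channels, $\gamma=1+2\mathcal R$. The maps $\mathcal L$ in the smoothing need not be channels. Norms and approximate decompositions of this kind appear in Refs. [12, 13].

**Operational interpretations.** Our first result shows that the smoothed norm controls every simulator.

**Theorem 1.** *For every memory and every $0\le\eta<\varepsilon$,*

$$\left[\frac{\gamma^\varepsilon(\mathcal N)^2}{\varepsilon^2}-1\right]\ln\frac1{4\delta(1-\delta)}\ \le\ T(\mathcal N,\varepsilon,\delta)\ \le\ \left\lceil\frac{2\gamma^\eta(\mathcal N)^2}{(\varepsilon-\eta)^2}\ln\frac2\delta\right\rceil. \tag{1}$$

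*If $\varepsilon<(1+2\mathcal R)/(2d-1)$, the optimal overhead as $\delta\to0$ lies between $(1+2\mathcal R)^2-\varepsilon^2$ and $(1+2\mathcal R)^2$, even for batch simulators.*

The overhead is measured against $T_0=2\varepsilon^{-2}\ln(2/\delta)$, the Hoeffding sample count when $\mathcal N$ itself is available. Theorem 2 of Ref. [2] thus becomes an information-theoretic statement, including its constant.

For $n$ copies of a noisy memory, the threshold on $\varepsilon$ can be exponentially small. Fixed accuracy is then described by a different quantity.

**Theorem 2.** *Every memory has an exponent $\mathcal S(\mathcal N)$ such that, for all $\varepsilon$ and $\delta$,*

$$T(\mathcal N^{\otimes n},\varepsilon,\delta)=e^{2n\mathcal S(\mathcal N)+o(n)}.$$

*It satisfies $\mathcal S(\mathcal N)\ge2\mathcal R(\mathcal N)^2/(2d-1)^2$, and vanishes exactly on classical memories.*

Estimating to within $0.99$ therefore has the same exponent as estimating to within $0.01$. Moreover, any measured lower bound on the robustness of one memory cell certifies an exponential cost for many independent cells. Methods gives $\mathcal S$ as a regularised interpolation norm.

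**Computability.** Consider the dephasing memory $\mathcal D_p(\rho)=(1-p)\rho+pZ\rho Z$ with $0<p<1/2$. It multiplies coherences by $\lambda=1-2p$. Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$. Put $k'=\sqrt{1-k^2}$, $K'(k)=K(k')$, and

$$g(k)=\frac1\pi\int_0^kK'(x)\,[K(x)-E(x)]\,\frac{dx}x .$$

**Theorem 3.** *The exponent of the dephasing memory is given, for $0<k<1$, by*

$$\mathcal S(\mathcal D_p)=\begin{cases}g(k)&\text{at }\ \lambda=\dfrac{2\,[E(k)-k'^2K(k)]}{\pi k}\in(0,2/\pi),\\[3mm] \ln2-g(k)&\text{at }\ \lambda=\dfrac{2E(k)}\pi\in(2/\pi,1).\end{cases} \tag{2}$$

*At $\lambda=2/\pi$ it equals $\frac12\ln2$.*

Since $\gamma^\varepsilon\le1+2\mathcal R^\varepsilon$, the exponent bounds the synthesis rate of every memory from below. Attaining this bound requires approximations that are physical channels. For dephasing they exist.

**Theorem 4.** *For every fixed error $0<\varepsilon<1$, synthesising $\mathcal D_p^{\otimes n}$ takes $n\,\mathcal S(\mathcal D_p)/\ln2+o(n)$ ideal qubit memories.*

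**Applications.** For an ideal memory the threshold in Theorem 1 equals one. Cutting $n$ wires inside an unknown device therefore takes $\Theta(4^n\varepsilon^{-2}\ln(1/\delta))$ runs for all $\varepsilon<1$ and $\delta\le1/3$. The lower bounds of order $2^n$ in Refs. [5, 6] concern more restricted tests.

For dephasing, the eigenvalue bound of Ref. [2] and convexity give $1+\mathcal R(\mathcal D_p^{\otimes n})=(1+\lambda)^n$. As $\lambda\to0$, its exponent is $\ln(1+\lambda)\sim\lambda$. In contrast, Eq. (2) gives $\mathcal S\sim\frac12\lambda^2\ln(1/\lambda)$, so the ratio of the two exponents is unbounded. The table compares the rates at $\lambda=2/\pi$, where $h_2$ is the binary entropy in bits.

| Quantity | Formula | Qubits per copy |
|---|---|---|
| Exact synthesis [2] | $\log_2(1+\lambda)$ | 0.711 |
| Synthesis by local operations and classical communication [14, 15] | $h_2\big(\frac{1+\sqrt{1-\lambda^2}}2\big)$ | 0.513 |
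| **Optimal synthesis (Theorem 4)** | $\mathcal S/\ln2$ | **1/2** |
| Relative entropy of entanglement [16] | $1-h_2(p)$ | 0.316 |

At this noise level, optimal simulation takes $2^{n+o(n)}$ runs, while exact quasiprobability sampling takes about $2^{1.42n}$.

Equation (2), divided by $\ln2$, is also the entanglement cost of the Bell mixture $(1-p)\Phi^++p\Phi^-$ under non-entangling operations. We show that it strictly exceeds $1-h_2(p)$, the distillable entanglement under these operations [16, 17]. This determines the irreversibility gap of the whole two-qubit family.

**Discussion.** The robustness is the true simulation cost of a memory at high precision, and $\mathcal S$ is the true exponent for many copies at fixed precision. Our lower bounds are for worst-case tests, so prior knowledge of the surrounding circuit can still help [4]. The batch extension is proved only below the threshold of Theorem 1. For general memories our expression for $\mathcal S$ is regularised, and we leave open whether it always equals the synthesis rate.

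## Methods

**Properties of the norm $\gamma$.** Maps in $\mathsf C$ are sums of terms $\mathrm{Tr}[M\,\cdot\,]\sigma$ with $M,\sigma\ge0$. Adding the same such term to $\mathcal A$ and $\mathcal B$, we can make $(\mathcal A+\mathcal B)^\dagger(I)$ proportional to $I$ without changing $\|\mathcal A+\mathcal B\|_\diamond$. This shows that $\gamma=1+2\mathcal R$ on channels. It also gives

$$\mathcal L=\gamma(\mathcal L)\sum_xs_x\mathrm{Tr}[M_x\,\cdot\,]\,\sigma_x \tag{3}$$

for a POVM $\{M_x\}$, states $\sigma_x$ and signs $s_x$.

The functionals defined by tests form the dual unit ball of the diamond norm on Hermiticity-preserving maps. Indeed, this set is symmetric. It is convex because $R$ can hold a flag, and compact because $\rho$ can be taken pure with $R\cong A$. Its support function is the diamond norm [18].

*Lemma 1.* If a real linear functional satisfies $|W|\le s\gamma$, there is a state $\tau$ with $|W(\mathcal A)|\le s\,\mathrm{Tr}\,\mathcal A(\tau)$ for all $\mathcal A\in\mathsf C$.

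*Proof.* Consider $s\,\mathrm{Tr}(\mathcal A+\mathcal B)(\tau)-W(\mathcal A-\mathcal B)$ for $\mathcal A,\mathcal B\in\mathsf C$ with $\|\mathcal A+\mathcal B\|_\diamond\le1$. For each pair, its maximum over $\tau$ is nonnegative. By the minimax theorem, one $\tau$ works for all pairs. Take $\mathcal A=0$ or $\mathcal B=0$ and rescale. ∎

**Simulating observational statistics.** The converse combines two-point testing with convex duality, in the manner of Donoho and Liu [19].

*Lemma 2.* Let $0<s<1$. Suppose a test satisfies $\mathcal G(\mathcal N)>\varepsilon$ and $|\mathcal G(\mathcal A)|\le s\,\mathrm{Tr}\,\mathcal A(\rho_A)$ for all $\mathcal A\in\mathsf C$. Then

$$T\ge(s^{-2}-1)\ln\frac1{4\delta(1-\delta)},\qquad\liminf_{\delta\to0}\frac T{\ln(1/\delta)}\ge2(s^{-2}-1).$$

If in addition $I\pm O$ are separable and $|\mathrm{Tr}\,O\sigma|\le s$ on separable states, the same bounds hold for batch simulators.

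*Proof.* The sign of the estimate distinguishes $(\rho,O)$ from $(\rho,-O)$ with error at most $\delta$. Given the past, the simulator's measurement outcome has the same law under both tests. Given that outcome as well, the announced result has means $b_+,b_-\in[-s,s]$ under the two tests.

The same is true within a batch under the additional assumptions. Conditioned on the simulator's outcome, the references and outputs are in a separable state. Reveal the results one at a time. A separable effect leaves the remaining systems separable, so each conditional mean lies in $[-s,s]$.

Now let $\xi=\pm1$ be a coin of mean $\pm s$. Generate a sign with conditional mean

$$\frac{b_++b_-}2+\xi\,\frac{b_+-b_-}{2s}.$$

This number lies in $[-1,1]$, and its average is $b_\pm$. Thus $T$ tosses reproduce the entire transcript, and so determine the sign of the coin's mean with error at most $\delta$.

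The two laws of the tosses have squared Bhattacharyya coefficient $(1-s^2)^T$ and total variation distance at least $1-2\delta$. Hence $(1-s^2)^T\le4\delta(1-\delta)$. Also, by Chernoff's theorem, the optimal error is $(1-s^2)^{T/2+o(T)}$. Both claims follow from $-\ln(1-s^2)\le s^2/(1-s^2)$. ∎

*Formal statement of Theorem 1.* Equation (1) holds. If $\varepsilon<\gamma(\mathcal N)/(2d-1)$, its lower bound holds with $\gamma$ in place of $\gamma^\varepsilon$, and all limit points of $T/T_0$ as $\delta\to0$ lie in $[\gamma(\mathcal N)^2-\varepsilon^2,\gamma(\mathcal N)^2]$. These last two claims also hold for batch simulators.

*Proof.* For the upper bound, apply Eq. (3) to a map attaining $\gamma^\eta$, and average $\gamma^\eta s_x$ times the announced result. The bias is at most $\eta$, and Hoeffding's inequality gives the bound.

For the lower bound, separate the open ball $\{\gamma<\gamma^\varepsilon(\mathcal N)\}$ from the closed diamond ball of radius $\varepsilon$ about $\mathcal N$. Normalised to dual diamond norm one, the separating functional is a test $\mathcal G$ with

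$$v:=\mathcal G(\mathcal N)>\varepsilon,\qquad|\mathcal G|\le\frac{v-\varepsilon}{\gamma^\varepsilon(\mathcal N)}\,\gamma.$$

Take $\tau$ from Lemma 1. Form a new test that runs $\mathcal G$ with probability $a\in(\varepsilon/v,1)$, and otherwise sends $\tau$ and announces a fair coin. Its value on $\mathcal N$ is $av>\varepsilon$, and its input marginal is at least $(1-a)\tau$. It satisfies the hypothesis of Lemma 2 with

$$s=\frac{a(v-\varepsilon)}{(1-a)\gamma^\varepsilon(\mathcal N)},$$

which tends to $\varepsilon/\gamma^\varepsilon(\mathcal N)$ as $a\downarrow\varepsilon/v$. This proves Eq. (1), whose lower bound is trivial if the limit is at least one.

For the remaining claims, choose $W$ with $|W|\le\gamma$ and $W(\mathcal N)=\gamma(\mathcal N)$, and take $\tau$ from Lemma 1. Write $W(\mathcal L)=d\,\mathrm{Tr}[\tilde W\Phi_{\mathcal L}]$, where $\Phi_{\mathcal L}$ is the normalised Choi operator. For all states $\alpha$ and $\beta$,

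$$|\mathrm{Tr}\,\tilde W(\alpha\otimes\beta)|\le\mathrm{Tr}\,\alpha\tau^{\mathsf T}.$$

Since the states $\beta$ span all operators, $\tilde W$ is supported on $\mathrm{supp}\,\tau^{\mathsf T}\otimes B$. Set

$$\Omega=(\tau^{\mathsf T})^{-1/2}\tilde W(\tau^{\mathsf T})^{-1/2},\qquad|\psi\rangle=\sum_i\sqrt{\tau^{\mathsf T}}|i\rangle\otimes|i\rangle.$$

Then $W(\mathcal L)=\mathrm{Tr}[\Omega(\mathrm{id}\otimes\mathcal L)(\psi)]$, and $|\mathrm{Tr}\,\Omega\sigma|\le1$ on separable states. Apply to $\Omega$ the adjoint of Eq. (3) for $\mathrm{id}_R$, whose norm is $2d-1$. This gives

$$\Omega=(2d-1)\sum_xM_x\otimes O_x,\qquad O_x=s_x\mathrm{Tr}_R[(\sigma_x\otimes I)\Omega],\qquad\|O_x\|\le1. \tag{4}$$

For $s\le1/(2d-1)$, the pair $(\psi,s\Omega)$ is therefore a test with separable effects. In fact it is a prepare-and-measure game with a hidden classical label $x$. Its value on $\mathcal N$ is $s\gamma(\mathcal N)$. Apply Lemma 2 and let $s\downarrow\varepsilon/\gamma(\mathcal N)$. The matching upper bound is Eq. (1) with $\eta=0$. ∎

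**The many-copy exponent.** For an arbitrary complex-linear map, define

$$\nu(\mathcal L)=\inf\Big\{\sum_j\|\mathcal Q_j\|_\diamond\|\mathcal P_j\|_\diamond:\ \mathcal L=\sum_j\mathcal Q_j\circ\Delta_j\circ\mathcal P_j\Big\},$$

where each $\Delta_j$ completely dephases a finite register. This norm dominates the diamond norm and is submultiplicative under tensor products.

Write $\mathcal L=\mathrm{Re}\,\mathcal L+i\,\mathrm{Im}\,\mathcal L$ with Hermiticity-preserving parts. Neither part has larger diamond norm than $\mathcal L$. We claim that

$$\nu(\mathrm{Re}\,\mathcal L)\le\gamma(\mathrm{Re}\,\mathcal L)\le2\nu(\mathcal L). \tag{5}$$

The first inequality follows from Eq. (3). For the second, use

$$\mathrm{Re}(\mathcal Q\Delta\mathcal P)=\mathrm{Re}\mathcal Q\,\Delta\,\mathrm{Re}\mathcal P-\mathrm{Im}\mathcal Q\,\Delta\,\mathrm{Im}\mathcal P.$$

By Wittstock's theorem [20], a Hermiticity-preserving $\mathcal P$ is a difference of completely positive maps whose sum has diamond norm $\|\mathcal P\|_\diamond$. So each of the two terms has $\gamma\le\|\mathcal Q\|_\diamond\|\mathcal P\|_\diamond$.

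For $0<\theta<1$, the complex interpolation norm [21] is

$$\|\mathcal L\|_\theta=\inf_{F(\theta)=\mathcal L}\max\Big\{\sup_t\|F(it)\|_\diamond,\ \sup_t\nu(F(1+it))\Big\}.$$

Here $F$ is bounded and continuous on the strip $0\le\mathrm{Re}\,\zeta\le1$ and analytic inside. We need three properties.

1. The norm is submultiplicative, as is seen by tensoring the functions $F$.
2. We have $\|\mathcal L\|_\theta\le\|\mathcal L\|_\diamond^{1-\theta}\nu(\mathcal L)^\theta$, by taking $F(\zeta)=M^{\zeta-\theta}\mathcal L$ and optimising $M>0$.
3. For each $M>0$ there is a map $\mathcal Y$ with $\|\mathcal L-\mathcal Y\|_\diamond\le M^{-\theta}\|\mathcal L\|_\theta$ and $\nu(\mathcal Y)\le M^{1-\theta}\|\mathcal L\|_\theta$. To find it, apply the Poisson formula to $M^{\zeta-\theta}F(\zeta)$ for a nearly optimal $F$. The two edges have masses $1-\theta$ and $\theta$, and $\mathcal Y$ is the contribution of the right edge.

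*Formal statement of Theorem 2.* Define

$$\mathcal S(\mathcal N)=\inf_{m\ge1,\ 0<\theta<1}\frac1{m\theta}\ln\|\mathcal N^{\otimes m}\|_\theta .$$

Then, for all $\varepsilon$ and $\delta$,

$$\lim_n\frac{\ln T(\mathcal N^{\otimes n},\varepsilon,\delta)}{2n}=\lim_n\frac{\ln\gamma^\varepsilon(\mathcal N^{\otimes n})}n=\lim_n\ln\|\mathcal N^{\otimes n}\|_{1/n}=\mathcal S(\mathcal N). \tag{6}$$

Moreover, $2\mathcal R^2/(2d-1)^2\le\mathcal S\le\ln\nu(\mathcal N)\le\ln(1+2\mathcal R)$.

The converse compares a rough approximation with an accurate one, an idea used for generalised Stein lemmas in Refs. [7, 22].

*Proof.* Let $r>r'>\mathcal S$. Choose $m$ and $\theta$ with $\|\mathcal N^{\otimes m}\|_\theta\le e^{m\theta r'}$. Property 1 gives $\|\mathcal N^{\otimes n}\|_\theta=O(e^{n\theta r'})$. Property 3 with $M=e^{nr}$ then gives maps $\mathcal Y_n$ such that

$$\|\mathcal N^{\otimes n}-\mathcal Y_n\|_\diamond=O(e^{-\kappa n}),\qquad\nu(\mathcal Y_n)=O(e^{nr}),\qquad\kappa=\theta(r-r')>0. \tag{7}$$

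By Eq. (5), $\limsup n^{-1}\ln\gamma^\varepsilon(\mathcal N^{\otimes n})\le\mathcal S$. Since $\gamma^\varepsilon\ge1-\varepsilon$, this also shows that $\mathcal S\ge0$.

Property 2 has the following consequence for fixed $L>0$:

$$\|\mathcal X_n\|_\diamond\le a+o(1),\quad\nu(\mathcal X_n)=O(e^{nb})\quad\Longrightarrow\quad\limsup_n\|\mathcal X_n\|_{L/n}\le ae^{Lb}. \tag{8}$$

In particular, $\|\mathcal N^{\otimes n}-\mathcal Y_n\|_{L/n}\to0$, and so $\limsup\|\mathcal N^{\otimes n}\|_{L/n}\le e^{Lr}$. The definition of $\mathcal S$ gives $\|\mathcal N^{\otimes n}\|_{L/n}\ge e^{L\mathcal S}$. This proves the third limit in Eq. (6).

Suppose that, along a subsequence, there are maps $\mathcal X_n$ within $\varepsilon$ of $\mathcal N^{\otimes n}$ with $\nu(\mathcal X_n)\le e^{nb}$ for some $b<\mathcal S$. Apply Eq. (8) to each term of

$$\mathcal N^{\otimes n}=\mathcal X_n+(\mathcal Y_n-\mathcal X_n)+(\mathcal N^{\otimes n}-\mathcal Y_n).$$

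We obtain $e^{L\mathcal S}\le(1+\varepsilon)e^{Lb}+\varepsilon e^{Lr}$. Letting $r\downarrow\mathcal S$ gives

$$1-\varepsilon\le(1+\varepsilon)e^{-L(\mathcal S-b)},$$

which is false for large $L$. This proves the second limit. The first follows from Eq. (1) and $T\ge1$.

The upper bounds on $\mathcal S$ follow from Property 2 and Eq. (5). For the lower bound, assume $\mathcal R>0$. We use separable measurements as in Piani's argument [23]. Play $n$ copies of the game (4) with $s=1/(2d-1)$, and accept if the mean result is at least $s+u$, where $0<u<2\mathcal Rs$.

The channel $\mathcal N^{\otimes n}$ is accepted with probability tending to one. On a separable state every conditional mean is at most $s$, so the Azuma–Hoeffding inequality bounds the acceptance probability by $e^{-nu^2/2}$. The acceptance functional is thus at most $e^{-nu^2/2}\gamma$. Hence $\gamma^\varepsilon(\mathcal N^{\otimes n})\ge(1-\varepsilon-o(1))e^{nu^2/2}$. Let $u\uparrow2\mathcal Rs$. ∎

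**The dephasing memory.** For $q:\{0,1\}^n\to\mathbb C$, put

$$\mathcal D[q]=\sum_xq(x)Z^x(\cdot)Z^x,\qquad\hat q(y)=\sum_x(-1)^{x\cdot y}q(x).$$

Since $\mathcal D[q](\omega)=\sum_y\hat q(y)X^y\Delta(X^y\omega)$, we have

$$\|\mathcal D[q]\|_\diamond\le\|q\|_1,\qquad\nu(\mathcal D[q])\le\|\hat q\|_1. \tag{9}$$

For $w\in\mathbb C^2$ and a map on $n$ qubits, put $W_w(\mathcal L)=\mathrm{Tr}[(w_0\Phi^++w_1\Phi^-)^{\otimes n}\Phi_{\mathcal L}]$. Here $\Phi^\pm$ projects onto $(|00\rangle\pm|11\rangle)/\sqrt2$. Then

$$|W_w(\mathcal L)|\le\|w\|_\infty^n\|\mathcal L\|_\diamond,\qquad|W_w(\mathcal L)|\le\|\hat w/2\|_\infty^n\,\nu(\mathcal L). \tag{10}$$

For the second bound, the partial transpose of $w_0\Phi^++w_1\Phi^-$ has operator norm $\|\hat w/2\|_\infty$. The partial transpose of $\Phi_{\mathcal L}$ has trace norm at most $\nu(\mathcal L)$, because transposition $\Theta$ satisfies $\Theta\mathcal Q\Delta=(\Theta\mathcal Q\Theta)\Delta$ and $\|\Theta\mathcal Q\Theta\|_\diamond=\|\mathcal Q\|_\diamond$.

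Controlling a witness in both of these norms is the idea behind the tempered negativity [8]. We use analytic families of witnesses. Analytic interpolation has also been used in converses for distillation; see the discussion in Ref. [24].

Write $c(p)=\mathcal S(\mathcal D_p)$. Post-processing cannot increase $\gamma^\varepsilon$, so $c$ is nonincreasing on $[0,1/2]$. By Eq. (9), $0\le c(p)\le\ln(1+\lambda)$ there.

A *path* is a bounded continuous map from the strip to $\mathbb C^2$ that is analytic inside and near $0$, and real on $[0,1]$. We call paths $w$ *dual* and $q$ *primal* if, for all real $t$,

$$w(0)=(1,1),\quad\|w(it)\|_\infty\le1,\quad\|\hat w(1+it)\|_\infty\le2;\qquad\|q(it)\|_1\le1,\quad\|\hat q(1+it)\|_1\le1.$$

They are *matched at $p_0\in(0,1/2)$* if $w_0q_0+w_1q_1\equiv1$ and $q(0)=(1-p_0,p_0)$.

*Lemma 3.* Every dual path gives $c(p)\ge\ell_w(p):=(1-p)w_0'(0)+pw_1'(0)$ for $p\in[0,1]$. Suppose that matched pairs exist at a dense set of points of $(0,1/2)$. Then $c$ is convex and continuous on $(0,1/2]$, and $c(p_0)=\ell_w(p_0)$ for each matched pair.

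*Proof.* Apply the maximum principle in the strip to $W_{w(\zeta)}(F(\zeta))$. By Eq. (10),

$$|(1-p)w_0(\theta)+pw_1(\theta)|^n\le\|\mathcal D_p^{\otimes n}\|_\theta.$$

Setting $\theta=1/n$ and using Eq. (6) proves the first claim.

For a matched pair and small $\theta>0$, the vector $q(\theta)$ is positive. Write it as $N_\theta(1-p_\theta,p_\theta)$, so that $p_\theta\to p_0$. Equation (9) gives $\|\mathcal D[q(\theta)]\|_\theta\le1$, and hence

$$c(p_\theta)\le-\theta^{-1}\ln N_\theta\ \longrightarrow\ -q_0'(0)-q_1'(0)=\ell_w(p_0). \tag{11}$$

The last equality comes from differentiating $w_0q_0+w_1q_1=1$.

The function $\bar c=\sup_w\ell_w\le c$ is convex and finite on $[0,1]$, so it is continuous in the interior. By Eq. (11) and monotonicity, $c(p)\le\bar c(p_0)$ whenever $p_0<p\le1/2$. Letting $p_0\uparrow p$ gives $c=\bar c$ on $(0,1/2]$. Equation (11) now gives $c(p_0)=\ell_w(p_0)$. ∎

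Dual paths can be built from scalar functions. Put

$$\mu(z)=\tfrac12\max\{|1+z|,|1-z|\},\qquad\text{so that }\ \mu(z)\ge\tfrac12\max\{1,|z|\}.$$

Let $z(\zeta)$ be analytic near the closed strip, periodic in the imaginary direction, and real on $[0,1]$, with $z(0)=1$ and $|z(it)|=1$. Solve the bounded Dirichlet problem

$$\mathrm{Re}\,\phi(it)=0,\qquad\mathrm{Re}\,\phi(1+it)=-\ln\mu(z(1+it))$$

for an analytic $\phi$ with $\phi(0)=0$. The data are Lipschitz and even in $t$, so $\phi$ is continuous up to the boundary and real on $[0,1]$. It extends analytically across any edge on which the data are real-analytic, including the left edge. Thus $w=e^\phi(1,z)$ is a dual path, with $\ell_w(p)=\phi'(0)+pz'(0)$.

As a first example, take $z=(p/(1-p))^\zeta$. On the right edge $\mathrm{Re}\,\phi\ge\ln(2-2p)$, with strict inequality almost everywhere. Hopf's lemma gives $\phi'(0)>\ln(2-2p)$. Therefore

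$$c(p)>[1-h_2(p)]\ln2\qquad(0<p<1/2). \tag{12}$$

In particular, $c(p)\to\ln2$ as $p\to0$.

*Formal statement of Theorem 3.* Equation (2) holds, and $g(1)=\frac12\ln2$ is the value at $\lambda=2/\pi$.

*Proof.* Fix $0<k<1$ and set $u=iK'\zeta$. The left edge becomes the real axis, and the right edge becomes the line $u=x+iK'$ with $x$ real. We use standard identities for the Jacobi functions of modulus $k$ [25]. Define

$$z=\mathrm{cn}\,u+i\,\mathrm{sn}\,u,\qquad J(u)=\frac2\pi\int_0^u\Big(E+k'^2K\frac{\mathrm{sn}^2v}{\mathrm{cn}^2v}\Big)dv,\qquad\Lambda_0=J\,\frac{\mathrm{cn}\,u}{\mathrm{sn}\,u}.$$

*Step 1: analyticity.* On the right edge,

$$\mathrm{sn}\,u=\frac1{k\,\mathrm{sn}\,x},\qquad\mathrm{cn}\,u=\frac{-i\,\mathrm{dn}\,x}{k\,\mathrm{sn}\,x},\qquad z=\frac{ik\,\mathrm{sn}\,x}{1+\mathrm{dn}\,x}. \tag{13}$$

So $z$ is analytic near the closed strip, unimodular on the left edge, and imaginary on the right edge. Since $1/z=\mathrm{cn}\,u-i\,\mathrm{sn}\,u$, its only zeros are simple ones at $u=2jK+iK'$ for integer $j$.

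The integrand of $J$ has double poles without residue at odd multiples of $K$. Thus $J$ is meromorphic, with simple poles there. With $E'=E(k')$, Jacobi's imaginary transformation and Legendre's relation give

$$J(iK')=\frac{2i}\pi\,[EK'-K(K'-E')]=i.$$

Consequently,

$$J(x+iK')=i+\frac2\pi\int_0^x\Big(E-\frac{k'^2K}{\mathrm{dn}^2v}\Big)dv.$$

Because $k'^2\int_0^K\mathrm{dn}^{-2}v\,dv=E$, the last integral vanishes at $x=K$ and $x=2K$. Hence $J$ has period $2K$.

In $\Lambda_0$, the poles of $J$ cancel against the zeros of $\mathrm{cn}$, and the zeros of $\mathrm{sn}$ cancel against zeros of $J$. At each zero of $z$ we have $\Lambda_0=1$. Therefore

$$a=\frac{1+\Lambda_0}2,\qquad b=\frac{1-\Lambda_0}{2z}$$

are periodic and analytic near the closed strip. They are real for $\zeta\in[0,1]$ and satisfy $a+bz=1$. Put $\Lambda_1=az+b=(1+iJ)\,\mathrm{cn}\,u$.

*Step 2: the left edge.* For $0<u<K$, use $E\le\pi/2$, $k'K\le\pi/2$ and $\mathrm{dn}\ge\mathrm{cn}^2+k'\mathrm{sn}^2$. The last inequality is concavity of the square root. We obtain

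$$0\le\frac{dJ}{du}\le\frac{\mathrm{cn}^2u+k'\mathrm{sn}^2u}{\mathrm{cn}^2u}\le\frac{\mathrm{dn}\,u}{\mathrm{cn}^2u}=\frac d{du}\frac{\mathrm{sn}\,u}{\mathrm{cn}\,u}.$$

Hence $0\le\Lambda_0\le1$. Evenness and periodicity extend this to the whole edge, where it gives $|a|+|b|=1$.

*Step 3: the right edge.* Here

$$\Lambda_1=\frac2{\pi k}\,\frac{\mathrm{dn}\,x}{\mathrm{sn}\,x}\int_0^x\Big(E-\frac{k'^2K}{\mathrm{dn}^2v}\Big)dv.$$

On $[0,K]$ the integrand decreases and has mean zero, so $\Lambda_1\ge0$. Since $K\ge E$,

$$E-\frac{k'^2K}{\mathrm{dn}^2v}\le\frac{Ek^2\,\mathrm{cn}^2v}{\mathrm{dn}^2v}\le\frac{\pi k}2\frac{\mathrm{cn}\,v}{\mathrm{dn}^2v}=\frac{\pi k}2\frac d{dv}\frac{\mathrm{sn}\,v}{\mathrm{dn}\,v},$$

so $\Lambda_1\le1$. The function $\Lambda_1$ is even in $x$ and changes sign under $x\to x+2K$, so $|\Lambda_1|\le1$ on the whole edge. Now $(a\pm b)(1\pm z)=1\pm\Lambda_1$, and $|1\pm z|=2\mu(z)$ on this edge. Thus $\mu(z)(|a+b|+|a-b|)=1$.

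*Step 4: two matched pairs.* Steps 1–3 show that

$$w=e^\phi(1,z),\qquad q=e^{-\phi}(a,b)$$

are matched at the point with $\lambda=\Lambda_0|_{u=0}=2E/\pi$. The line $\ell_w$ has slope $z'(0)=-K'$ in $p$.

The data for $\phi$ are real-analytic on both edges, so we may reflect the pair:

$$w^*(\zeta)=2^{\zeta-1}\hat w(1-\zeta),\qquad q^*(\zeta)=2^{-\zeta}\hat q(1-\zeta).$$

Applying the transform twice multiplies a vector by two. So $w^*$ and $q^*$ satisfy the edge conditions, and their pairing is still one. At $\zeta=1$ we have $w=(2,0)$ and $q=\frac12(1,\Lambda_1)$. Hence $w^*(0)=(1,1)$, and the reflected pair is matched at

$$\lambda=\Lambda_1|_{u=iK'}=\frac{2(E-k'^2K)}{\pi k}.$$

The slope of its line is $(w_1^*/w_0^*)'(0)=2z'(1)=-kK'$, by Eq. (13).

*Step 5: integration.* The two values of $\lambda$ satisfy

$$\frac d{dk}\frac{2(E-k'^2K)}{\pi k}=\frac{2(K-E)}{\pi k^2},\qquad\frac d{dk}\frac{2E}\pi=-\frac{2(K-E)}{\pi k}.$$

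They sweep out $(0,2/\pi)$ and $(2/\pi,1)$ monotonically, so Lemma 3 applies. The supporting lines give $dc/d\lambda=kK'/2$ on the first range and $dc/d\lambda=K'/2$ on the second. Thus $dc/dk=g'(k)$ and $dc/dk=-g'(k)$, respectively. The endpoint values $c=0$ at $\lambda=0$ and $c\to\ln2$ as $\lambda\to1$ give Eq. (2). Continuity at $\lambda=2/\pi$ forces $g(1)=\frac12\ln2$. ∎

**Asymptotic memory synthesis.** The maps in Eq. (7) need not be channels. We restore positivity with the following result of Bergweiler and Eremenko (Theorem 1 and the Appendix of Ref. [26]).

*Let $V\not\equiv-\infty$ be subharmonic on $\mathbb C$, with $V(z)\le\ln^+|z|$ and $V(\bar z)=V(z)\le V(|z|)$. Then there are polynomials $P_j$ with positive coefficients and degrees $m_j$ such that $V_j=m_j^{-1}\ln|P_j|$ converges to $V$ on the positive axis. Moreover, $\limsup_j\sup_D(V_j-f)\le\sup_D(V-f)$ for every compact $D$ and continuous $f$.*

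Replacing the $P_j$ by powers, we may assume that $m_j\to\infty$.

*Formal statement of Theorem 4.* For $0<p<1/2$ and $0<\varepsilon<1$,

$$\lim_n n^{-1}\ln[1+\mathcal R^\varepsilon(\mathcal D_p^{\otimes n})]=c(p).$$

*Proof.* The lower bound follows from Theorem 2. For the upper bound, fix $r>c(p)$.

*Step 1: a subharmonic envelope.* Let $V$ be the largest subharmonic minorant of the continuous function

$$\Psi(z)=\min\{\ln^+|z|,\ r+\ln\mu(z)\}.$$

It exists because $\ln^+|z|-\ln2$ is such a minorant. It inherits the symmetries $z\to\bar z$ and $z\to-z$.

Take $\mathcal Y_n$ from Eq. (7) and define the polynomials $f_n(z)=W_{(1,z)}(\mathcal Y_n)$. By Eq. (10), $n^{-1}\ln|f_n|\le\Psi+O(1/n)$, and so $n^{-1}\ln|f_n|\le V+O(1/n)$. On the unit disc, $f_n(z)=(1-p+pz)^n+O(e^{-\kappa n})$. For all $t<1$ sufficiently close to one, it follows that

$$V(t)\ge\ln(1-p+pt)\ge p\ln t. \tag{14}$$

*Step 2: $V(z)\le V(|z|)$.* Fix $0<\alpha<\pi/2$. In the sector $\alpha-\pi/2<\arg z<\alpha$, put

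$$\tilde V(z)=\max\{V(z),V(e^{2i\alpha}\bar z)\},$$

and put $\tilde V=V$ elsewhere. On the boundary of the sector $e^{2i\alpha}\bar z=\pm z$, so the two entries of the maximum agree. The gluing theorem [27] shows that $\tilde V$ is subharmonic.

Clearly $\tilde V\le\ln^+|z|$, and $\tilde V=V$ on the closed left half-plane. In the right half-plane $\mu=|1+z|/2$, so $\tilde V-\ln\mu$ is subharmonic and bounded above there. It is at most $r$ on the imaginary axis, and hence throughout the half-plane. Thus $\tilde V\le\Psi$, and maximality gives $\tilde V=V$.

The sector contains the positive axis, so $V(e^{2i\alpha}t)\le V(t)$ for $t>0$. The symmetries of $V$ cover the remaining angles.

*Step 3: a distribution with the right mean.* Take the polynomials $P_j$ for $V$. On compact sets, $V_j\le r+\ln\mu+o(1)$. This bound is in fact uniform on $\mathbb C$. Indeed, $V_j-\ln|z|$ obeys the maximum principle outside any large disc, and $\mu(z)/|z|\to1/2$ at infinity.

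Fix $t$ as in Eq. (14). Define a permutation-invariant probability distribution $q_j$ on $m_j$ bits by

$$\sum_xq_j(x)z^{|x|}=\frac{P_j(tz)}{P_j(t)}.$$

Its mean fraction of ones is the derivative of the convex function $s\mapsto V_j(e^s)$ at $s=\ln t$. By Eq. (14), this is at most

$$\frac{V_j(1)-V_j(t)}{\ln(1/t)}\le p+o(1).$$

For any $q$ on $m$ bits, Fourier inversion gives

$$\sum_xq(x)z^{|x|}=\Big(\frac{1+z}2\Big)^m\sum_y\hat q(y)\Big(\frac{1-z}{1+z}\Big)^{|y|}.$$

The variable $(1-z)/(1+z)$ runs over the unit circle when $z$ is imaginary. Cauchy's coefficient estimate and permutation invariance therefore give

$$\|\hat q_j\|_1\le(m_j+1)\sup_{z\in i\mathbb R}\frac{|P_j(tz)|}{P_j(t)\,\mu(z)^{m_j}}\le e^{m_j[r+p\ln(1/t)+o(1)]}.$$

The second inequality uses $\mu(tz)\le\mu(z)$ on the imaginary axis.

Since $c$ is continuous, we may run this construction with slightly smaller values of $p$ and $r$, and with $t$ close to one. We then add independent bit flips to raise the mean fraction to exactly $p$. These flips do not increase any $|\hat q(y)|$. The result is a distribution $q$ of full support on some fixed number $m$ of bits, with mean weight $mp$ and $\|\hat q\|_1\le e^{mr}$.

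*Step 4: from the right mean to independent errors.* For state preparation, a general passage from correct marginals to independent copies is proved in Refs. [9, 28]. In our case there is a short direct argument.

Let $n$ be a multiple of $m$, and let $\tilde q$ be $q^{\otimes n/m}$ averaged over permutations. Its transform has $\ell_1$ norm at most $e^{nr}$. Put $\xi=(|x|-np)/\sqrt n$. Under $\tilde q$ and under the product Bernoulli law $B_p$, the variable $\xi$ obeys local central limit theorems with centred, nondegenerate Gaussian densities $\varphi$ and $\varphi_0$.

Given $\eta>0$, there is a nonnegative trigonometric polynomial $Q$ with $\int|Q\varphi-\varphi_0|<\eta$. To construct it, cut off $\varphi_0/\varphi$ continuously, extend it with a large period, and take a Fejér mean.

Set $q'(x)=Q(\xi)\tilde q(x)\ge0$. Both $q'$ and $B_p$ depend only on the weight of $x$, so the local limit theorems give

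$$\|q'-B_p\|_1\longrightarrow\int|Q\varphi-\varphi_0|<\eta.$$

Multiplying a function by $e^{i\beta|x|/\sqrt n}$ increases the $\ell_1$ norm of its transform by a factor of at most

$$\Big(\Big|\cos\frac\beta{2\sqrt n}\Big|+\Big|\sin\frac\beta{2\sqrt n}\Big|\Big)^n\le e^{|\beta|\sqrt n/2}.$$

Since $Q$ is fixed, $\|\widehat{q'}\|_1\le e^{nr+O(\sqrt n)}$.

Normalise $q'$. For large $n$, the map $\mathcal D[q']$ is then a channel within $2\eta$ of $\mathcal D_p^{\otimes n}$. By Eqs. (5) and (9), its robustness is at most $e^{nr+O(\sqrt n)}$. Other values of $n$ follow by discarding fewer than $m$ qubits. Take $\eta<\varepsilon/2$ and let $r\downarrow c(p)$. ∎

**The dephased Bell pair.** The cost of a state under non-entangling operations is the rate of its smoothed logarithmic robustness [29]. The Choi states of the channels just constructed achieve the rate $c(p)$.

For the converse, suppose that $\|\omega_n-\Phi_{\mathcal D_p}^{\otimes n}\|_1\to0$ and that $\omega_n$ has robustness $O(e^{nr})$, with $r\ge0$. Its partial transpose then satisfies $\|\omega_n^\Gamma\|_1=O(e^{nr})$. For a dual path and any operator $X$, the three-lines theorem gives

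$$\big|\mathrm{Tr}[(w_0(\theta)\Phi^++w_1(\theta)\Phi^-)^{\otimes n}X]\big|\le\|X\|_1^{1-\theta}\|X^\Gamma\|_1^\theta.$$

Apply this at $\theta=1/n$ to $X=\omega_n$ and to $X=\Phi_{\mathcal D_p}^{\otimes n}-\omega_n$, and add the two bounds. In the limit, $e^{\ell_w(p)}\le e^r$. Since $c=\sup_w\ell_w$, we conclude that $r\ge c(p)$. The strict gap to the distillable entanglement is Eq. (12).
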